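\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theomain}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\stab}{stabdim}
\DeclareMathOperator{\diam}{diam}

\title{Cellular automata of maximal mean dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burguet and Shi bounded the mean dimension of a one-dimensional cellular automaton with a compact set of states, and found two classes attaining the bound. We prove equality under a cohomological condition which contains both classes. On a closed connected oriented smooth manifold, equality holds throughout a homotopy class of local rules if and only if the extreme partial degrees are nonzero. On every compact manifold it holds for an open dense set of rules. We also compute the mean dimension of all algebraic automata with a finite-dimensional set of states, and realize every real number between zero and the bound by a permutative automaton. Finally, we show that the natural extension preserves the mean dimension of every dynamical system.
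\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Topological entropy is often infinite for systems with infinitely many continuous degrees of freedom. The \emph{mean dimension}, due to Gromov \cite{Gro} and developed by Lindenstrauss and Weiss \cite{LW}, measures such systems by the number of real parameters per unit of time needed to describe their orbits.

Fix a non-empty compactum (compact metrizable space) $X$ and a non-empty finite set $I\subset\Z^d$ with $I\neq\{0\}$. A \emph{local rule} is a continuous map $f:X^I\to X$. It defines the \emph{cellular automaton} (CA)
$$F:X^{\Z^d}\to X^{\Z^d},\qquad F(x)_i=f\big((x_{i+j})_{j\in I}\big).$$
The \emph{partial maps at $j\in I$} are the maps $f_a:X\to X$ obtained by freezing the other variables at some $a\in X^{I\setminus\{j\}}$. Let $E\subset I$ be the set of nonzero extreme points of the convex hull of $I\cup\{0\}$. We call $F$ \emph{permutative} (resp.\ \emph{strongly permutative}) if all partial maps at all $j\in E$ are surjective (resp.\ bijective). Uniform limits of strongly permutative rules with domain $I$ are \emph{near strongly permutative}. The CA is \emph{algebraic} if $X$ is an abelian group and $f$ is a homomorphism. For finite groups $X$, the entropy of algebraic CA was studied in \cite{MW,War} and recently determined by Castronuovo, Dennunzio, Kari and Margara \cite{CDKM}.

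For $d=1$ and finite-dimensional $X$, Burguet and Shi \cite{BS} proved that
\begin{equation}\label{main}
\mdim(F)\le\diam(I\cup\{0\})\cdot\stab X,
\end{equation}
where $\stab X=\lim_n\dim(X^n)/n$. By two different methods, they obtained equality for near strongly permutative CA and for permutative algebraic CA.\footnote{Permutativity in the sense of \cite{BS} implies ours, and the two agree when $0\in I$. In \cite{BS} the domains of the approximating strongly permutative rules may vary in a bounded set; they are constant along a subsequence. Statements of \cite{BS,LS} are numbered as in the arXiv versions.} They also built permutative CA whose mean dimension is a smaller integer. Later, Liang and Shi \cite{LS}, extending \cite{LL}, identified the mean dimension of an endomorphism of a compact abelian group with the mean rank of its dual.

In this paper we show that equality in \eqref{main} needs neither invertibility nor a group structure. For a field $K$, we introduce \emph{$K$-permutative} CA, for which the equations $f_a(y)=b$ are solvable in a cohomological sense (Section \ref{s:coh}). They include both classes above. When $X$ is a closed connected oriented manifold, the partial maps at $j$ have a common degree $\deg_jf$, and $F$ is $\Q$-permutative as soon as these degrees are nonzero for $j\in E$. We prove that this degree condition is optimal. When $X$ is an abelian group, and either $F$ is algebraic or $X$ is connected, the partial maps at $j$ induce a rational matrix $A_j$ of size $\dim X$ (Section \ref{s:alg}). We let $S_f\subset\Z^d$ be the set of exponents of $z$ occurring in $\det(\lambda-\sum_jA_jz^j)$. Writing $\dim_K$ for cohomological dimension, our one-dimensional results are the following.

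\begin{theomain}\label{A}
Let $X$ be a finite-dimensional compactum and let $F$ be a CA on $X^\Z$ with local rule $f:X^I\to X$.
\begin{enumerate}
\item Equality holds in \eqref{main} if $F$ is $K$-permutative for some field $K$ with $\dim_KX=\stab X$. This covers all near strongly permutative and all permutative algebraic CA.
\item Let $X$ be a closed connected oriented smooth manifold of positive dimension. Equality holds for every rule homotopic to $f$ if and only if $\deg_jf\ne0$ for all $j\in E$.
\item If $X$ is a compact manifold, equality holds on an open dense subset of $C(X^I,X)$.
\item If $F$ is algebraic, then $\mdim(F)=\diam S_f$. If $X$ is a connected abelian group and $f$ is any local rule, then $\mdim(F)\ge\diam S_f$.
\item If $0\in I$ and $X$ is the product of a Cantor set and an $m$-cube, the mean dimensions of the permutative CA with domain $I$ fill the interval $[0,m\diam(I\cup\{0\})]$.
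\end{enumerate}
\end{theomain}

The five items are proved in Corollary \ref{c:equality} and Theorems \ref{t:degree}, \ref{t:generic}, \ref{t:alg} and \ref{t:values}.

Burguet and Shi asked whether a CA always has the same mean dimension as its natural extension \cite[Question 3.6]{BS}. They proved it for $I=\{1\}$, and Liang and Shi \cite{LS} proved it for group endomorphisms. We show in Theorem \ref{t:nat} that it holds for every dynamical system. In particular the counterexample proposed in \cite[Proposition 3.7]{BS} is incorrect (Remark \ref{r:nat}).

For $d>1$, it is shown in \cite{BS} that the mean dimension is infinite for permutative algebraic CA and for CA with a spaceship. Our methods give the following.

\begin{theomain}\label{B}
Let $d>1$ and let $F$ be a CA on $X^{\Z^d}$ with local rule $f:X^I\to X$.
\begin{enumerate}
\item If $\dim X>0$ and $f$ is $K$-permutative at one point of $E$, for some field $K$, then $\mdim(F)=\infty$.
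\item If $X$ is a compact manifold of positive dimension, the mean dimension is infinite on an open dense subset of $C(X^I,X)$.
\item If $F$ is algebraic, then $\mdim(F)\in\{0,\infty\}$. If moreover $\dim X<\infty$, then $\mdim(F)=0$ exactly when $S_f=\{0\}$.
\end{enumerate}
\end{theomain}

\section{Background on mean dimension and cohomology}

\subsection{Mean dimension}
We refer to \cite{Coo} for the facts in this subsection. All covers are finite. The order of a family of sets is the largest number of its members with a common point, minus one. For an open cover $\alpha$ of a compactum $Y$, let $D(\alpha)$ be the least order of an open cover refining $\alpha$. We have $D(\alpha\vee\beta)\le D(\alpha)+D(\beta)$, and $D(g^{-1}\alpha)\le D(\alpha)\le\dim Y$ for every continuous map $g$ into $Y$. For a continuous map $T:Y\to Y$, put $\alpha_0^{n-1}=\bigvee_{t<n}T^{-t}\alpha$ and
$$\mdim(T)=\sup_\alpha\lim_{n\to\infty}\frac{D(\alpha_0^{n-1})}{n}.$$

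For a CA $F$ and a finite set $W\subset\Z^d$, we write
$$g_{t,w}(x)=F^t(x)_w,\qquad \Phi_{W,n}=(g_{t,w})_{0\le t<n,\,w\in W}.$$
Every open cover of $X^{\Z^d}$ is refined by $\bigvee_{w\in W}g_{0,w}^{-1}\alpha$ for some $W$ and some open cover $\alpha$ of $X$. Hence
\begin{equation}\label{window}
\mdim(F)=\sup_{W,\alpha}\lim_{n\to\infty}\frac1nD\Big(\bigvee_{t<n,\,w\in W}g_{t,w}^{-1}\alpha\Big).
\end{equation}
If $\Phi_{W,n}$ factors continuously through a compactum of dimension $k$, the quantity $D(\cdot)$ in \eqref{window} is at most $k$. When $d=1$, we denote the convex hull of $I\cup\{0\}$ by $[-l,r]$. Thus $\diam(I\cup\{0\})=l+r$ and $E=\{-l,r\}\setminus\{0\}$. Intervals of sites are understood in $\Z$.

\begin{lem}\label{l:cube}
Let $Q=[-1,1]^m$ and let $\theta=(\theta_1,\dots,\theta_m):X\to\R^m$ be continuous. There is an open cover $\alpha$ of $X$ with the following property. If $g_1,\dots,g_N:Q^N\to X$ are continuous and $\pm\theta_a(g_k(y))\ge1/2$ whenever $y_{k,a}=\pm1$, then $D(\bigvee_kg_k^{-1}\alpha)\ge mN$.
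\end{lem}

\begin{proof}
Let $\alpha$ be the join of the covers $\{\{\theta_a<1/2\},\{\theta_a>-1/2\}\}$. No member of $\bigvee_kg_k^{-1}\alpha$ meets two opposite faces of $Q^N$, so Lebesgue's covering lemma applies.
\end{proof}

\subsection{Cohomology}
We write $H^*$ for \v Cech cohomology of compact pairs with coefficients in a field $K$ \cite{Spa}. It satisfies excision for closed sets and the K\"unneth formula. It is also \emph{continuous}: it turns inverse limits, in particular decreasing intersections, into direct limits. The cohomological dimension $\dim_KX$ is the supremum of the integers $m$ such that $H^m(X,A)\neq0$ for some closed $A\subset X$. For finite-dimensional $X$ one has
\begin{equation}\label{stab}
\stab X=\max_K\dim_KX\le\dim X,
\end{equation}
see \cite{Dra} and \cite[Section 2]{Tsu}.

The next lemma is a form of the method used by Tsukamoto for full shifts \cite{Tsu}. Cup products along orbits are also used by Hirshberg and Phillips \cite{HP}.

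\begin{lem}\label{l:cup}
Let $(X,A)$ be a compact pair and let $\omega\in H^m(X,A)$. There is an open cover $\alpha$ of $X$ with the following property. If $Y$ is a compactum, $g_1,\dots,g_N:Y\to X$ are continuous and
$$g_1^*\omega\smile\dots\smile g_N^*\omega\ne0\quad\text{in }H^{mN}\Big(Y,\bigcup_kg_k^{-1}A\Big),$$
then $D(\bigvee_kg_k^{-1}\alpha)\ge mN$.
\end{lem}

\begin{proof}
Write $\omega=\psi^*\omega'$, where $\psi:(X,A)\to(L,L')$ is a map to a finite simplicial pair. Let $\alpha$ be the pull-back by $\psi$ of the cover of $L$ by the open stars of its vertices.

Let $\beta$ be an open cover refining $\bigvee_kg_k^{-1}\alpha$, and let $\nu:Y\to\mathcal N$ be the map to its nerve given by a partition of unity. For $U\in\beta$, choose a vertex $h_k(U)$ whose open star contains $\psi g_k(U)$. For every $y\in U$, this vertex belongs to the smallest simplex containing $\psi g_k(y)$. So $h_k$ extends to a simplicial map $\mathcal N\to L$, and $h_k\nu(y)$ lies in that simplex. Thus $h_k\nu$ and $\psi g_k$ are linearly homotopic as maps $(Y,g_k^{-1}A)\to(L,L')$. The nonzero product is therefore pulled back from $H^{mN}(\mathcal N,\bigcup_kh_k^{-1}L')$. It follows that the order of $\beta$, which is $\dim\mathcal N$, is at least $mN$.
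\end{proof}

\section{Natural extension}

Let $T$ be a continuous self-map of a compactum $Y$. Its natural extension is the map $\widetilde T(y_0,y_1,\dots)=(Ty_0,y_0,y_1,\dots)$ on
$$\widetilde Y=\{y\in Y^\N:\ Ty_{i+1}=y_i\text{ for all }i\}.$$
The projection $\pi(y)=y_0$ satisfies $\pi\widetilde T=T\pi$ on $\widetilde Y$.

\begin{thm}\label{t:nat}
For every continuous self-map $T$ of a compactum, $\mdim(\widetilde T)=\mdim(T)$.
\end{thm}

\begin{proof}
The inequality $\mdim(\widetilde T)\le\mdim(T)$ is \cite[Proposition 3.5]{BS}. For the converse, fix an open cover $\alpha$ of $Y$ and $n\ge1$. Put $\beta=\alpha_0^{n-1}$ and $D_n=D(\pi^{-1}\beta)$.

By the shrinking lemma, $\widetilde Y$ has a closed cover $(G_j)$ of order at most $D_n$ with $\pi(G_j)\subset B_j\in\beta$. Let $U_j$ be the open $\delta$-neighborhood of $G_j$ in $Y^\N$. By compactness, for small $\delta$ the family $(U_j)$ still has order at most $D_n$, and $y_0\in B_j$ for all $y\in U_j$. The compact sets
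$$Y_k=\{y\in Y^\N:\ Ty_{i+1}=y_i\text{ for }i<k\}$$
decrease to $\widetilde Y$, so there is $k_0$ such that $Y_k\subset\bigcup_jU_j$ for $k\ge k_0$. Pulling back $(U_j)$ by the map $Y\to Y_k$, $y\mapsto(T^ky,\dots,Ty,y,y,\dots)$, we get
$$D(T^{-k}\beta)\le D_n\qquad\text{for all }k\ge k_0.$$
Hence for every $q\geq1$,
$$D(\alpha_0^{k_0+qn-1})\le k_0D(\alpha)+\sum_{i<q}D(T^{-k_0-in}\beta)\le k_0D(\alpha)+qD_n.$$
Therefore $\lim_ND(\alpha_0^{N-1})/N\le D_n/n$. Since $\pi^{-1}\beta=(\pi^{-1}\alpha)_0^{n-1}$, we have $\lim_nD_n/n\le\mdim(\widetilde T)$, and the theorem follows.
\end{proof}

\begin{rem}\label{r:nat}
The system of \cite[Proposition 3.7]{BS} contains the one-sided full shift over $[0,1]$, as is shown there. Its natural extension thus contains the two-sided one and cannot have mean dimension zero. The argument in \cite{BS} identifies with a Cantor set the inverse limit of the maps $\times3:C_{n+1}\to C_n$ between the stages of the middle-third construction. But this inverse limit contains the arc $\{(3^{-n}x)_n:x\in[0,1]\}$.
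\end{rem}

\section{Cohomologically permutative CA}\label{s:coh}

\subsection{Definition and examples}
Let $\pi:Y\to Z$ be a continuous map between compacta. Its \emph{pull-back} along a continuous map $p:P\to Z$ from a compactum is the projection
$$q:P\times_ZY=\{(u,y):p(u)=\pi(y)\}\longrightarrow P.$$
We say that $\pi$ is \emph{$K$-onto} if, for every such $p$ and every closed $A\subset P$, the map
$$q^*:H^*(P,A)\to H^*(P\times_ZY,q^{-1}A)$$
is injective. Taking $P$ to be a point, we see that $K$-onto maps are surjective.

\begin{lem}\label{l:onto}
Maps with a continuous section are $K$-onto. Compositions, pull-backs and uniform limits of $K$-onto maps are $K$-onto.
\end{lem}

\begin{proof}
A section of $\pi$ gives a section of $q$. A pull-back of a composition is a composition of pull-backs, and a pull-back of a pull-back is a pull-back. It remains to treat a uniform limit $\pi$ of $K$-onto maps $\pi_n:Y\to Z$.

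The compact sets $Z_\delta=\{(u,y):\operatorname{dist}(p(u),\pi(y))\le\delta\}$ decrease to $P\times_ZY$ as $\delta\to0$. If $q^*\xi=0$, then by continuity $\xi$ pulls back to zero in $H^*(Z_\delta,Z_\delta\cap(A\times Y))$ for some $\delta>0$. For large $n$, the set $Z_\delta$ contains the fiber product of $p$ and $\pi_n$. So $\xi=0$.
\end{proof}

The rule $f$ is \emph{$K$-permutative at $j$} if the map
$$\hat f_j:X^{I\setminus\{j\}}\times X\to X^{I\setminus\{j\}}\times X,\qquad(a,y)\mapsto(a,f_a(y)),$$
is $K$-onto. The CA is \emph{$K$-permutative} if this holds at every $j\in E$. Such a CA is permutative.

\begin{prop}\label{p:examples}
The rule $f$ is $K$-permutative at $j$ in each of the following cases.
\begin{enumerate}
\item[(a)] $f$ is a uniform limit of rules whose partial maps at $j$ are bijective, and $K$ is any field.
\item[(b)] $f$ is algebraic, $\dim X<\infty$, the partial maps at $j$ are surjective, and $K=\Q$.
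\item[(c)] $X$ is a closed connected oriented manifold, and $\deg_jf\neq0$ in $K$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (a), $\hat f_j$ is a uniform limit of homeomorphisms and Lemma \ref{l:onto} applies. In the other cases, let $(P,A)$ be a compact pair and let $p=(a,b):P\to X^{I\setminus\{j\}}\times X$ be continuous. The fiber product is
$$Z=\{(u,y)\in P\times X:\ f_{a(u)}(y)=b(u)\}.$$

(b) Let $G$ be the kernel of the surjective endomorphism $f_0$ of $X$. Dimension is additive for compact abelian groups, so $\dim G=0$. Hence there are open subgroups $G_n$ of $G$ decreasing to $\{0\}$. The group $G$ acts on $Z$ by translating $y$, with quotient $P$, and $Z=\varprojlim Z/G_n$. Now $P$ is the quotient of $Z/G_n$ by the finite group $G/G_n$. By the transfer \cite[Section III.7]{Bre}, the rational cohomology of $(P,A)$ injects in that of its preimage pair in $Z/G_n$. We conclude by continuity.

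(c) We use the classical coincidence class of Lefschetz. Let $m=\dim X$, and let $\tau\in H^m(X\times X)$ be the image of the Thom class of the diagonal. It vanishes on compact sets disjoint from the diagonal, and restricts to a fixed generator $\mu$ of $H^m(X)$ on each slice $X\times\{b\}$. Let $\eta\in H^m(P\times X)$ be the pull-back of $\tau$ by $(u,y)\mapsto(f_{a(u)}(y),b(u))$.

Suppose that $\xi\in H^k(P,A)$ satisfies $q^*\xi=0$. By continuity, $\xi\times1$ vanishes on $(B,B\cap(A\times X))$ for some closed neighborhood $B$ of $Z$. By excision and the exact sequence of a triple, $\xi\times1$ comes from $H^k(P\times X,B\cup(A\times X))$. The closure $B'$ of the complement of $B$ is disjoint from $Z$, so $\eta$ comes from $H^m(P\times X,B')$. As $B\cup B'=P\times X$, we get
$$(\xi\times1)\smile\eta=0.$$
Restricting to the slices $\{u\}\times X$ shows that the K\"unneth component of $\eta$ in $H^0(P)\otimes H^m(X)$ is $(\deg_jf)\,1\otimes\mu$. So the component of $(\xi\times1)\smile\eta$ in $H^k(P,A)\otimes H^m(X)$ is $(\deg_jf)\,\xi\otimes\mu$. Hence $\xi=0$.
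\end{proof}

\subsection{Maximal mean dimension}
The orbit of a permutative CA in a window can be prescribed by adjusting one initial coordinate at a time, as in \cite[Lemma 5.1]{BS}. We follow this classical procedure in cohomology.

Let $\Omega=X^{\Z^d}$. For a continuous map $g:\Omega\to X$ and a site $s$, let $g^{[s]}:\Omega\to\Omega$ replace the coordinate $x_s$ by $g(x)$ and keep the others. We call $s$ a \emph{pivot} of $g$ if $g^{[s]}$ is $K$-onto. For $v\in E$, fix a linear form $\ell_v$ with $\ell_v(i)<\ell_v(v)$ for all $i\in(I\cup\{0\})\setminus\{v\}$. The function $g_{t,w}$ only involves the sites $w+i_1+\dots+i_t$ with $i_1,\dots,i_t\in I$. Hence
\begin{equation}\label{cone}
g_{t,w}\text{ depends only on the site }w+tv\text{ and on sites $i$ with }\ell_v(i)<\ell_v(w+tv).
\end{equation}

\begin{lem}\label{l:pivot}
If $f$ is $K$-permutative at $v\in E$, then $w+tv$ is a pivot of $g_{t,w}$ for all $t\ge0$ and $w\in\Z^d$.
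\end{lem}

\begin{proof}
For $t=0$ the map $g_{0,w}^{[w]}$ is the identity. Assume the result for $t$, and let $s=w+(t+1)v$. By \eqref{cone}, the tuple $a(x)=(g_{t,w+i}(x))_{i\in I\setminus\{v\}}$ does not depend on $x_s$. Therefore
$$g_{t+1,w}^{[s]}=B\circ g_{t,w+v}^{[s]},$$
where $B:\Omega\to\Omega$ replaces $x_s$ by $f_{a(x)}(x_s)$. Up to a homeomorphism of its source, $B$ is the pull-back of $\hat f_v$ along $x\mapsto(a(x),x_s)$. We conclude by Lemma \ref{l:onto}.
\end{proof}

\begin{lem}\label{l:triangular}
Let $W\subset\Z^d$ be finite. Assume that for every $n$ the components of $\Phi_{W,n}$ can be listed as $g_1,\dots,g_N$, with distinct pivots $s_1,\dots,s_N$, so that $g_k$ does not depend on $x_{s_{k'}}$ for $k'>k$. Then $\mdim(F)\ge\sharp W\cdot\dim_KX$.
\end{lem}

\begin{proof}
The map $g_1^{[s_1]}\circ\dots\circ g_N^{[s_N]}$ is $K$-onto, and its coordinate at $s_k$ is $g_k$. The projection on the sites $s_1,\dots,s_N$ has a section. Hence $\Phi_{W,n}:\Omega\to X^N$ is $K$-onto.

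Let $0\ne\omega\in H^m(X,A)$. By the K\"unneth formula, the class $\omega\times\dots\times\omega$ of the pair $(X,A)^N$ is nonzero. So is its pull-back $g_1^*\omega\smile\dots\smile g_N^*\omega$. The cover given by Lemma \ref{l:cup} does not depend on $n$, and $N=n\sharp W$. Thus \eqref{window} gives $\mdim(F)\ge m\sharp W$.
\end{proof}

\begin{thm}\label{t:lower}
Every $K$-permutative CA on $X^\Z$ satisfies $\mdim(F)\ge(l+r)\dim_KX$.
\end{thm}

\begin{proof}
Let $W=[-l,r-1]$. For $w\in W$, Lemma \ref{l:pivot} gives $g_{t,w}$ the pivot $w+tr$ if $w\ge0$, and the pivot $w-tl$ if $w<0$. The function $g_{t,w}$ depends only on the sites in $[w-tl,w+tr]$, and this interval contains its pivot.

Order the pairs $(t,w)$ by increasing $t$, and for equal $t$ by non-decreasing $|w|$. Let $(t',w')$ come after $(t,w)$. If $w'\ge0$, then $w'+t'r>w+tr$: this follows from $w<r$ when $t'>t$, and from $w<w'$ when $t'=t$. In the same way, if $w'<0$, then $w'-t'l<w-tl$. So Lemma \ref{l:triangular} applies.
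\end{proof}

\begin{cor}\label{c:equality}
Let $\dim X<\infty$. If $F$ is a $K$-permutative CA on $X^\Z$ and $\dim_KX=\stab X$, then equality holds in \eqref{main}. These assumptions hold, for a suitable $K$, in each of the following cases:
\begin{itemize}
\item $F$ is near strongly permutative;
\item $F$ is permutative algebraic;
\item $X$ is a closed connected oriented manifold and $\deg_jf\ne0$ for all $j\in E$.
\end{itemize}
\end{cor}

\begin{proof}
The first assertion follows from Theorem \ref{t:lower} and \eqref{main}. For the second we use Proposition \ref{p:examples} and \eqref{stab}. In the first case take a field attaining the maximum in \eqref{stab}. In the other two take $K=\Q$; it suffices to see that $H^m(X)\ne0$ for $m=\dim X$. This is clear for manifolds. If $X$ is a group, its identity component $X_0$ is an inverse limit of $m$-tori under finite coverings, so $H^m(X_0)\neq0$. Moreover $H^m(X)$ maps onto $H^m(X_0)$, because $H^{m+1}(X,X_0)=0$.
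\end{proof}

\begin{ex}
On $\T=\R/\Z$, the rule $2x_{-1}+3x_1+\varphi(x_{-1},x_0,x_1)$ has mean dimension $2$ for every continuous $\varphi:\T^3\to\R$. On the unit quaternions, the rule $x_{-1}^2x_0x_1^3$ has mean dimension $6$. These rules are not near strongly permutative, since their extreme degrees differ from $\pm1$.
\end{ex}

\section{CA on manifolds}

\subsection{The degree criterion}
In this subsection $d=1$, and $X$ is a closed connected oriented smooth manifold of dimension $m\ge1$.

\begin{lem}\label{l:collapse}
For every non-empty open set $V\subset X$, there is a smooth map $\kappa_V:X\to X$, homotopic to the identity, whose differential is singular at every point outside $V$.
\end{lem}

\begin{proof}
Take a Morse function $h$ with a single local maximum $o$ \cite[Chapter 3]{Mat}. After composing with a diffeomorphism, we may assume $o\in V$. Choose $b<h(o)$ with $h\le b$ outside $V$.

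Near each critical point $c\ne o$ there are coordinates in which $h=h(c)+u_1^2\pm u_2^2\pm\dots\pm u_m^2$. In these charts, taken to be disjoint balls, put $\psi_0(u)=(\chi(u)u_1,u_2,\dots,u_m)$. Here $\chi$ is smooth with values in $[0,1]$, vanishes near $0$, and equals $1$ outside a smaller ball. Extend $\psi_0$ by the identity. Then $\psi_0$ is homotopic to the identity, and $h(\psi_0x)<h(x)$ unless $\psi_0x=x$. Moreover $d\psi_0$ is singular on an open set $U$ containing all critical points other than $o$.

Let $\psi$ be $\psi_0$ followed by the time-one map of $-\nabla h$. Then $h\circ\psi\le h$, with strict inequality on the compact set $\{h\le b\}\setminus U$. So there is $N$ such that every $\psi$-orbit starting in $\{h\le b\}$ visits $U$ before time $N$. Take $\kappa_V=\psi^N$.
\end{proof}

\begin{lem}\label{l:singular}
Assume $r>0$ and $\deg_rf=0$. Then $f$ is homotopic to a smooth rule $f'$ with the following property. For every $x\in X^\Z$, among any $l+r+1$ consecutive sites there is a site $i$ at which the partial differential $\partial_rf'((x_{i+j})_{j\in I})$ is singular.
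\end{lem}

\begin{proof}
By the theorem of Hopf and Kneser (see \cite{Eps}), a map of degree zero between closed connected oriented $m$-manifolds is homotopic to a non-surjective map. So the partial maps at $r$ are homotopic to a smooth map missing a non-empty open set $V'$. Following this map by $\kappa_{V'}$, we get a smooth map $g$ in the same homotopy class whose differential is everywhere singular.

Fix $o\in X$ and a closed ball $B$ around $(o,\dots,o)$ in $X^{I\setminus\{r\}}$. On $B\times X$, the rule $f$ is homotopic to $(a,y)\mapsto g(y)$. By homotopy extension and relative smooth approximation, $f$ is homotopic to a smooth rule $f_1$ with $f_1(a,y)=g(y)$ for all $a\in V^{I\setminus\{r\}}$, where $V$ is a small open neighborhood of $o$. Put
$$f'(a,y)=f_1(a,\kappa_V(y)).$$
Then $\partial_rf'(a,y)$ is singular if $y\notin V$, and also if $a\in V^{I\setminus\{r\}}$. Suppose it is invertible at all sites $i\in[i_0-l-r,i_0]$. Then $x_{i+r}\in V$ for all these $i$, that is, $x_j\in V$ for $j\in[i_0-l,i_0+r]$. So it is singular at $i_0$, a contradiction.
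\end{proof}

\begin{lem}\label{l:rank}
The CA $F'$ defined by the rule $f'$ of Lemma \ref{l:singular} satisfies
$$\mdim(F')\le m(l+r)-\frac1{l+r+2}.$$
\end{lem}

\begin{proof}
Let $p=l+r+1$. Fix $W=[-w,w]$ and $k\ge1$, and let $n=k(p+1)$. For $0\le t\le n$, put
$$b_t=w+r(n-t),\qquad C_t=[-w-l(n-t),b_t].$$
The CA induces smooth maps $X^{C_t}\to X^{C_{t+1}}$, and its map $\Phi_{W,n+1}$ factors through a smooth map $\Phi$ on $X^{C_0}$. We show that $\dim\ker d\Phi\ge k$ at every point.

Fix a point of $X^{C_0}$, and let $L_t$ be the differential of $X^{C_t}\to X^{C_{t+1}}$ along its orbit. For $0\le t,q\le k$, let $V_t^q$ be the space of tangent vectors at time $t$ supported on the sites in $(b_t-qp,b_t]$. Since $b_t-kp\ge w+(r-1)kp\ge w$, this space has dimension $mqp$ and its elements vanish on $W$.

For $t<k$ we have $L_tV_t^q\subset V_{t+1}^q$, because $b_{t+1}=b_t-r$. For $q\geq1$, the induced map
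$$V_t^q/V_t^{q-1}\to V_{t+1}^q/V_{t+1}^{q-1}$$
is block triangular. Its diagonal blocks are the differentials $\partial_rf'$ at $p$ consecutive sites, so it is singular.

We claim that the kernel of $L_{k-1}\cdots L_{k-q}$ on $V_{k-q}^q$ has dimension at least $q$, for $0\le q\le k$. This is trivial for $q=0$. Assume it for $q-1$, and put $t=k-q$. By the singularity just noted, the space
$$U=\{\zeta\in V_t^q:\ L_t\zeta\in V_{t+1}^{q-1}\}$$
has dimension at least $m(q-1)p+1$. Its image under $L_{k-1}\cdots L_t$ lies in $L_{k-1}\cdots L_{t+1}V_{t+1}^{q-1}$, which has dimension at most $m(q-1)p-(q-1)$. The claim follows.

For $q=k$, we get a $k$-dimensional space of vectors whose images vanish on $W$ at times $t\le k$, and vanish on all of $C_t$ at times $t\ge k$. They lie in $\ker d\Phi$. Thus $\Phi$ has rank at most
$$\rho=m(2w+1+(l+r)n)-k$$
everywhere. The image of a $C^\infty$ map of rank at most $\rho$ has Hausdorff dimension at most $\rho$ \cite[3.4.3]{Fed}, hence topological dimension at most $\rho$ \cite[Chapter VII]{HW}. Dividing by $n+1$ and letting $k\to\infty$ in \eqref{window} gives the bound.
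\end{proof}

\begin{thm}\label{t:degree}
All rules homotopic to $f$ have mean dimension $m(l+r)$ if and only if $\deg_jf\ne0$ for all $j\in E$.
\end{thm}

\begin{proof}
The degrees are homotopy invariants, so the condition is sufficient by Corollary \ref{c:equality}. If it fails, then after reflecting $\Z$ if necessary we have $r>0$ and $\deg_rf=0$. Lemmas \ref{l:singular} and \ref{l:rank} then give a homotopic rule of smaller mean dimension.
\end{proof}

\subsection{Generic local rules}
We now insert a small stable horseshoe along a periodic pseudo-orbit. This is the strategy of Yano's theorem on generic infinite entropy \cite{Yan}. To reach the bound \eqref{main}, information must arrive from both sides at maximal speed, and we arrange this by labelling the sites.

A \emph{pattern} consists of a map $c$ from $\Z^d$ to a finite set of labels and a map $v:\Z^d\to I$, such that $(c(i),v(i))$ is a function of $(c(i+j))_{j\in I}$. Put $\tau(i)=i+v(i)$. A finite set $W\subset\Z^d$ is \emph{wandering} if the sites $\tau^t(w)$, for $t\ge0$ and $w\in W$, are pairwise distinct.

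\begin{lem}\label{l:pattern}
Let $X$ be a compact Euclidean neighborhood retract in which every non-empty open set contains a topological $m$-cube, with $m\ge1$. For each pattern there is an open dense set of rules in $C(X^I,X)$ whose CA satisfy $\mdim(F)\ge m\sharp W$ for all wandering sets $W$.
\end{lem}

\begin{proof}
Let $f$ be a rule and $\epsilon>0$. It is enough to find a rule $\epsilon$-close to $f$ having a neighborhood on which the inequality holds. There is $\delta>0$ such that every continuous map from a closed subset of $X^I$ to $X$ which is $\delta$-close to $f$ extends to a rule $\epsilon$-close to $f$. Indeed, one extends the difference by Tietze's theorem in an ambient Euclidean space, and then retracts onto $X$.

The map $g(y)=f(y,\dots,y)$ has a recurrent point. So there are $q\ge1$ and points $o_k$, $k\in\Z/q\Z$, with $\operatorname{dist}(g(o_k),o_{k+1})<\delta$. Take open sets $U_k\ni o_k$ such that every point of $f(U_k^I)$ is within $\delta$ of every point of $U_{k+1}$. As $X$ has no isolated point, we can choose pairwise disjoint closed sets $N_{k,b}\subset U_k$ with non-empty interiors, indexed by $k$ and by the labels $b$. Choose embeddings $e_{k,b}$ of $Q=[-1,1]^m$ in these interiors. By Tietze's theorem there is a continuous $\theta:X\to\R^m$ such that each $\theta\circ e_{k,b}$ is the identity of $Q$. Let $R:\R^m\to Q$ truncate each coordinate to $[-1,1]$.

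Put $B_{k,i}=\prod_{j\in I}N_{k,c(i+j)}$. There are finitely many such sets, and any two are equal or disjoint. By the definition of a pattern, the formula
$$h(y)=e_{k+1,c(i)}\big(R(2\theta(y_{v(i)}))\big),\qquad y\in B_{k,i},$$
defines a continuous map on their union. It is $\delta$-close to $f$, so it extends to a rule $h$ which is $\epsilon$-close to $f$. The rules $f'$ such that, for all $k$ and $i$,
$$f'(B_{k,i})\subset\operatorname{int}N_{k+1,c(i)}\quad\text{and}\quad\|\theta\circ f'-\theta\circ h\|_\infty<1/2\text{ on }B_{k,i}$$
form an open neighborhood of $h$.

Let $F$ be the CA of such a rule, and let $x_i=e_{0,c(i)}(y_i)$ with $y_i\in Q$. Then $F^t(x)_i\in N_{t,c(i)}$ for all $t$ and $i$. For each coordinate $a$ and each sign,
$$\pm\theta_a(F^t(x)_{\tau(i)})\ge1/2\quad\Longrightarrow\quad\pm\theta_a(F^{t+1}(x)_i)\ge1/2.$$
Hence $\pm\theta_a(F^t(x)_w)\ge1/2$ whenever $y_{\tau^t(w),a}=\pm1$. Let $y_i$ vary at the $n\sharp W$ sites $\tau^t(w)$ with $t<n$ and $w\in W$, and set $y_i=0$ elsewhere. Lemma \ref{l:cube} and \eqref{window} give $\mdim(F)\ge m\sharp W$.
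\end{proof}

\begin{thm}\label{t:generic}
Let $d=1$ and let $X$ be a compact $m$-manifold, possibly with boundary. Then $\mdim(F)=m(l+r)$ for an open dense set of rules in $C(X^I,X)$.
\end{thm}

\begin{proof}
We may assume $m\ge1$. By \eqref{main} and Lemma \ref{l:pattern}, it suffices to find a pattern for which $W=[-l,r-1]$ is wandering. If $l=0$ or $r=0$, take $c$ constant and $v$ constantly equal to the element of $E$.

Otherwise let $M=l+r$ and $c(i)=\max(-M,\min(M,i))$. Put $v(i)=r$ for $i\ge0$ and $v(i)=-l$ for $i<0$. Then $W$ is wandering, and $c(i)$ determines $v(i)$. If $c(i-l)$ or $c(i+r)$ lies in $(-M,M)$, it determines $i$. If not, these two labels are equal because $l+r<2M$, and $c(i)$ is their common value. So $(c,v)$ is a pattern.
\end{proof}

\section{Algebraic CA}\label{s:alg}

Let $X$ be a compact metrizable abelian group, with dual $\widehat X$, and let $V=\widehat X\otimes\Q$. Then $\dim_\Q V=\dim X$. The corresponding space for the group $X^{\Z^d}$ is
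$$M=V\otimes\Q[z_1^{\pm1},\dots,z_d^{\pm1}],$$
where $\chi z^i$ stands for the character $x\mapsto\chi(x_i)$. If $f(x)=\sum_ja_j(x_j)$ is algebraic, let $A_j$ be the endomorphism of $V$ dual to $a_j$. The dual of $F$ acts on $M$ by
$$A(z)=\sum_{j\in I}A_jz^j.$$

Suppose instead that $X$ is connected and $f$ is arbitrary. Take $K=\Q$, and let $\mu$ generate $H^1(\T)$. The map $\chi\mapsto\chi^*\mu$ identifies $V$ with $H^1(X)$, and $H^*(X)$ is the exterior algebra of $V$. This is standard for tori and follows in general by continuity. Likewise $H^*(X^{\Z^d})$ is the exterior algebra of $M$. By the K\"unneth formula, $f^*:V\to H^1(X^I)=V^I$ has components $A_j$, which are induced by the partial maps at $j$. Again $F^*$ acts on $M$ by $A(z)$. The two definitions of $A_j$ agree when both apply.

In both cases we regard $M$ as a $\Q[\lambda]$-module, with $\lambda$ acting by $A(z)$. We put
$$\Bbbk=\Q(\lambda),\qquad\rho(f)=\dim_\Bbbk\big(\Bbbk\otimes_{\Q[\lambda]}M\big).$$

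\begin{lem}\label{l:rho}
If $F$ is algebraic, then $\mdim(F)=\rho(f)$. If $X$ is connected, then $\mdim(F)\ge\rho(f)$ for every local rule $f$.
\end{lem}

\begin{proof}
By \cite[Theorem 3.5]{LS}, the mean dimension of an endomorphism of a compact metrizable abelian group is the mean rank of its dual. Here this reads
$$\mdim(F)=\sup_B\lim_{n\to\infty}\frac1n\dim_\Q\operatorname{span}\big(B\cup\lambda B\cup\dots\cup\lambda^{n-1}B\big),$$
where $B$ runs over the finite sets of characters. The $\Q[\lambda]$-module generated by $B$ is the direct sum of a free module and of a module of finite dimension over $\Q$. So the limit is its rank, and the supremum is $\rho(f)$.

Now let $X$ be connected and let $k\le\rho(f)$ be an integer. Choose characters $\chi_1,\dots,\chi_k$ of $X^{\Z^d}$ which are independent over $\Q[\lambda]$. The $kn$ classes $(\chi_i\circ F^t)^*\mu=\lambda^t\chi_i$, with $t<n$, are independent over $\Q$. So their cup product is nonzero. By Lemma \ref{l:cup}, there is an open cover $\alpha$ of $\T$ such that $\beta=\bigvee_i\chi_i^{-1}\alpha$ satisfies $D(\beta_0^{n-1})\ge kn$ for all $n$.
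\end{proof}

It remains to compute $\rho(f)$. The computation parallels the one made over finite fields, for the entropy, in \cite{CDKM}. Let $\mathcal R=\Bbbk[z_1^{\pm1},\dots,z_d^{\pm1}]$. The map $\lambda-A(z)$ on $M\otimes_\Q\Q[\lambda]$ is injective, with cokernel $M$. Localizing, we get the exact sequence of $\mathcal R$-modules
\begin{equation}\label{resolution}
0\longrightarrow V\otimes_\Q\mathcal R\xrightarrow{\ \lambda-A(z)\ }V\otimes_\Q\mathcal R\longrightarrow\Bbbk\otimes_{\Q[\lambda]}M\longrightarrow0.
\end{equation}
When $m=\dim X$ is finite, let $P_f=\det(\lambda-A(z))\in\mathcal R$. Recall that $S_f$ is the set of exponents of $z$ occurring in $P_f$. It contains $0$, because of the term $\lambda^m$.

\begin{thm}\label{t:alg}
Let $d=1$ and $\dim X<\infty$. If $F$ is algebraic, then $\mdim(F)=\diam S_f$. If $X$ is connected, then $\mdim(F)\ge\diam S_f$ for every local rule $f$.
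\end{thm}

\begin{proof}
The ring $\mathcal R=\Bbbk[z^{\pm1}]$ is a principal ideal domain. By \eqref{resolution} and the Smith normal form, $\rho(f)=\dim_\Bbbk\mathcal R/(P_f)=\diam S_f$. Apply Lemma \ref{l:rho}.
\end{proof}

\begin{cor}
Let $d=1$ and let $X$ be a connected abelian group of finite dimension $m$.
\begin{enumerate}
\item An algebraic CA attains the bound \eqref{main} if and only if it is permutative.
\item If $X=\T^m$, the minimum of the mean dimension over the homotopy class of any rule $f$ is $\diam S_f$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) We have $0\in S_f\subset[-ml,mr]$, and for $j\in E$ the coefficient of $z^{mj}$ in $P_f$ is $\pm\det A_j$. Since $\widehat X$ is torsion-free, $\det A_j\ne0$ exactly when $a_j$ is surjective.

(2) Every map between tori is homotopic to a homomorphism.
\end{proof}

The second item is an analogue of the entropy bound of Misiurewicz and Przytycki for tori \cite{MP}.

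\begin{ex}
On $X=\T^2$, consider the discrete sine-Gordon equation
$$F(u,v)_i=(v_i,\ v_{i-1}+v_{i+1}-u_i+c\sin2\pi v_i),\qquad c\in\R.$$
It is not permutative, and $P_f=\lambda^2-(z+z^{-1})\lambda+1$. So $\mdim(F)\ge2$ for all $c$, with equality for $c=0$. The right side of \eqref{main} is $4$.
\end{ex}

\section{Permutative CA with intermediate mean dimension}

In this section $d=1$ and $0\in I$. We show that permutativity alone puts no restriction on the mean dimension beyond \eqref{main}.

\begin{thm}\label{t:values}
Let $X$ be the product of a Cantor set and $Q=[-1,1]^m$. For every $\eta\in[0,1]$ there is a permutative rule $f:X^I\to X$ with $\mdim(F)=\eta m(l+r)$.
\end{thm}

\begin{proof}
1. \emph{The rule.} Let $\Sigma\subset\{0,1\}^\N$ consist of the sequences in which every block of length $n$ contains at most $\eta n+1$ ones, for all $n$. It is closed and invariant under the shift $\sigma$. It contains the zero sequence and the sequence $\omega^*_t=\lfloor\eta(t+1)\rfloor-\lfloor\eta t\rfloor$. Let
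$$\Gamma=\{r\omega:\omega\in\Sigma\}\cup\{-l\omega:\omega\in\Sigma\}\subset I^\N,\qquad G=(\Z/2\Z)^\N.$$
Then $C=(\Gamma\sqcup\{*\})\times G$ is a Cantor set, and we may take $X=C\times Q$. Fix a continuous surjection $\psi:G\to X$. For states $x_j=(\gamma_j,u_j,y_j)$, $j\in I$, define $f(x)$ as follows.
\begin{enumerate}
\item[(i)] If $\gamma_j=*$ for some $j\in E$, then $f(x)=\psi(\sum_{j\in E}u_j)$.
\item[(ii)] Otherwise, let $j$ be the first entry of the list $0,r,-l$ such that $\gamma_j\ne*$ and $\gamma_j(0)=j$. Then $f(x)=(\sigma\gamma_j,u_j,y_j)$.
\item[(iii)] If (i) does not apply and there is no such entry, then $f(x)=\psi(0)$.
\end{enumerate}
All these conditions are clopen, so $f$ is continuous. For $j\in E$, taking $\gamma_j=*$ and letting $u_j$ vary shows that the partial maps at $j$ are surjective.

\smallskip
2. \emph{Upper bound.} The $C$-components of $F(x)$, and the case used at each site, depend only on the $C$-components of $x$. Follow the $Q$-component of $F^t(x)_i$ backwards in time, as long as it was copied by (ii). If we meet (i) or (iii), it is determined by the $C$-components of $x$. Otherwise it is $y_{i'}$ for a site $i'$, determined by these components, such that
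$$i'=i+\gamma_{i'}(0)+\dots+\gamma_{i'}(t-1)\in[i-l(\eta t+1),\,i+r(\eta t+1)].$$
For $W=[-w,w]$, the map $\Phi_{W,n}$ therefore factors through a projection onto $C^\Z\times Q^N$, with $N\le2w+1+(l+r)(\eta n+1)$. This space has dimension $mN$. Hence $\mdim(F)\le\eta m(l+r)$.

\smallskip
3. \emph{Lower bound.} Let $x_i=(\gamma_i,0,y_i)$, where $y_i\in Q$ is arbitrary and
$$\gamma_i=r\omega^*\ \ (i\ge0),\qquad\gamma_i=0\ \ (-r\le i<0),\qquad\gamma_i=-l\omega^*\ \ (i<-r).$$
By induction on $t$, the first component of $F^t(x)_i$ is $\sigma^t\gamma_i$, and (ii) applies at the site $i$ with $j=\gamma_i(t)$. Indeed, the only possible conflict is that a site $i<-r$ selects $j=r>0$, and this does not happen since $i+r<0$.

Thus the $Q$-component of $F^t(x)_i$ is $y_{i+r\lfloor\eta t\rfloor}$ for $i\ge0$, and $y_{i-l\lfloor\eta t\rfloor}$ for $i<-r$. Before time $n$, the window $W=[-r-l,r-1]$ displays at least $(l+r)(\lfloor\eta(n-1)\rfloor+1)$ distinct variables $y_i$. Lemma \ref{l:cube}, with $\theta$ the projection on $Q$, gives $\mdim(F)\ge\eta m(l+r)$.
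\end{proof}

The permutative CA of mean dimension zero in \cite{BS} have a disconnected set of states, as do those above. This value also occurs for a real-analytic rule on the circle. The proof uses the classical conjugacy for expanding maps \cite{Shu}, applied to a weakly coupled map lattice in the spirit of \cite{BuSi}.

\begin{prop}
On $\T$, the rule $f(x)=8x_0+\frac12\sum_{j\in E}\sin2\pi x_j$ is permutative and has mean dimension zero.
\end{prop}

\begin{proof}
The function $\frac12\sin2\pi x$ is onto modulo $1$, so $f$ is permutative. Write $F(x)=8x+\varphi(x)$, where $\varphi:\T^\Z\to[-1,1]^\Z$ is continuous and is $2\pi$-Lipschitz for the supremum metrics. Put
$$R=\sum_{k\ge0}8^{-k-1}\varphi\circ F^k,\qquad H(x)=x+R(x)\bmod1.$$
Then $H$ is continuous and $H\circ F=8H$.

Suppose $H(x)=H(x')$, and let $\Delta_t=R(F^tx')-R(F^tx)$. Then $F^tx-F^tx'=\Delta_t$ modulo $1$ for all $t$. Hence $\sup_t\|\Delta_t\|_\infty\le\frac{2\pi}7\sup_t\|\Delta_t\|_\infty$. This supremum is finite, so it vanishes and $x=x'$. Thus $F$ is conjugate to a subsystem of the CA $x\mapsto8x$. For the latter, $\Phi_{W,n}$ factors through $\T^W$, so its mean dimension is zero.
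\end{proof}

\begin{ques}
Does every number in $[0,l+r]$ occur as the mean dimension of a permutative CA on $\T^\Z$ with domain $I$?
\end{ques}

\section{Higher-dimensional CA}

\begin{proof}[Proof of Theorem \ref{B}]
(1) Let $f$ be $K$-permutative at $v\in E$. If $A$ consists of two points in the same component of $X$, then $H^1(X,A)\ne0$. So $\dim_KX\ge1$. The set
$$\Lambda=\{w\in\Z^d:\ 0\le\ell_v(w)<\ell_v(v)\}$$
is a set of representatives of $\Z^d/\Z v$, and it is infinite since $d>1$. Let $W\subset\Lambda$ be finite. By Lemma \ref{l:pivot}, the functions $g_{t,w}$, $w\in W$, have the distinct pivots $w+tv$. List them by non-decreasing $\ell_v(w+tv)$. By \eqref{cone}, Lemma \ref{l:triangular} applies and gives $\mdim(F)\ge\sharp W$. Hence $\mdim(F)=\infty$.

(2) Apply Lemma \ref{l:pattern} to a constant pattern with $v\in E$. Every finite subset of $\Lambda$ is wandering.

(3) Let $N=\Bbbk\otimes_{\Q[\lambda]}M$, so that $\mdim(F)=\dim_\Bbbk N$ by Lemma \ref{l:rho}. Suppose $0<\dim_\Bbbk N<\infty$, and localize at a maximal ideal of $\mathcal R$ in the support of $N$. We get a nonzero module of finite length over a regular local ring of dimension $d$. By the Auslander--Buchsbaum formula \cite[Theorem 19.9]{Eis}, its projective dimension is $d>1$. But \eqref{resolution} gives it a free resolution of length one, a contradiction.

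If $\dim X<\infty$, then \eqref{resolution} shows that $N=0$ exactly when $P_f$ is a unit of $\mathcal R$. The units are the monomials in $z$ with coefficient in $\Bbbk\setminus\{0\}$. Since $0\in S_f$, this means $S_f=\{0\}$.
\end{proof}

\begin{rem}
Building on Meyerovitch's work \cite{Mey}, Burguet and Shi construct a higher-dimensional CA of finite positive mean dimension, which they call algebraic \cite[Proposition 7.7]{BS}. Its set of states is the product of $\T$ with a finite set of tiles, and its rule is additive in the circle coordinate only. By Theorem \ref{B}(3), no such example has a homomorphism of compact abelian groups as its local rule.
\end{rem}

\end{document}
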